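# Invariant correlation matrices for arbitrary marginals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koike, Lin and Wang proved that, for a common continuous marginal, the correlation matrices that are invariant under all common marginal transforms form the clique partition polytope. We remove the continuity assumption. In dimension at least five, their description fails for every marginal with an atom. We bound the resulting set by a dilation of the clique partition polytope, with a factor that is optimal for each marginal in all large dimensions, and we determine which facets survive. For rapidly decaying discrete marginals with infinite support, the set is exactly the polytope of tail-dependence matrices, and we find the asymptotically sharp decay rate. We also show that their bivariate classification needs invariance only under arbitrarily small smooth perturbations of the identity.

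## 1. Background and results

Throughout, $d\ge2$, $J$ is the all-ones matrix, and marginal laws are non-degenerate with finite variance. A Borel function $g$ is *admissible* for $(X,Y)$ if $g(X)$ and $g(Y)$ have finite positive variances. The pair has *invariant correlation* $r$ if $\operatorname{Corr}(g(X),g(Y))=r$ for all admissible $g$. A random vector has *invariant correlation matrix* $R$ if each pair $(X_i,X_j)$ has invariant correlation $R_{ij}$. Let $\Theta_d(\mu)$ be the set of such matrices for vectors in $\mathbb R^d$ whose marginals all equal $\mu$.

A *fractional partition* of $[d]=\{1,\dots,d\}$ is a family of weights $w_S\ge0$ on the nonempty subsets, with $\sum_{S\ni i}w_S=1$ for every $i$. Put
$$W=\sum_Sw_S\le d,\qquad D^w=J-\sum_Sw_S\mathbf 1_S\mathbf 1_S^\top .$$
An ordinary partition $\pi$ is the case of 0–1 weights. Then $D^\pi_{ij}$ indicates that $i$ and $j$ lie in different blocks. Define
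$$\mathcal C_d=\operatorname{conv}\{J-D^\pi\},\qquad \mathcal T_d=\{J-D^w\}.$$
The first set is the clique partition polytope [GW]. The second is the polytope of tail-dependence matrices [EHW, FSS]. They coincide for $d\le4$ [FSS, Proposition 22].

### Known results

Write $\Delta_\nu$ and $\Delta^d_\nu$ for the images of a measure $\nu$ under $x\mapsto(x,x)$ and $x\mapsto(x,\dots,x)$. Write $P_{ij}$ for the $(i,j)$ marginal of a measure $P$. Koike, Lin and Wang [KLW] proved the following.

* **(K1)** (Their Theorem 3.) A law $P$ with all marginals $\mu$ has invariant correlation matrix $J-D$ if and only if
$$\tfrac12(P_{ij}+P_{ji})=(1-D_{ij})\Delta_\mu+D_{ij}\,\mu\otimes\mu\qquad(i\ne j).\tag{1}$$
* **(K2)** (Theorem 2.) If two marginals differ and one has more than two support points, an invariant correlation must be zero.
* **(K3)** (Theorem 4.) If $\mu$ is atomless, then $\Theta_d(\mu)=\mathcal C_d$.
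* **(K4)** (Theorem 5.) Apart from pairs of two-point laws, invariance under increasing transforms implies invariance under all transforms.

For marginals with atoms, they treat $d=2$ and give a model showing that $\mathcal C_d\subseteq\Theta_d(\mu)$. For a common two-point marginal every correlation is invariant, so the question becomes the Bernoulli compatibility problem, whose link with $\mathcal T_d$ is known [EHW, FSS, KSSW]. I know of no other extension of (K3). The recent compatibility results [WZ, P] concern ordinary correlation matrices, without invariance.

### New results

Put
$$p(x)=\mu(\{x\}),\qquad \kappa=\sum_xp(x)^2,\qquad m=\inf\{\mu(A):\mu(A)>0\}.$$
Thus $m$ is the smallest atom if the support is finite, and $m=0$ otherwise. We have $p\ge m$ almost everywhere and $m\le\kappa<1$. Moreover, $\kappa=m$ exactly when $\mu$ is atomless or uniform on a finite set.

Let
$$e(A)=\mu(A)^2-\sum_{x\in A}p(x)^2,$$
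and let $\gamma$ be the least constant such that
$$e(A)\le\gamma\,\mu(A)\,(\mu(A)-m)\quad\text{for all Borel }A.$$
Always $\gamma\le1$, and $\gamma=1$ if $\mu$ is not purely atomic.

For a set $K$ of matrices and $0\le s<1$, let
$$K^{[s]}=\{R:\ sJ+(1-s)R\in K\}.$$
This is the dilation of $K$ about $J$ by the factor $1/(1-s)$.

**Theorem A.** Let $\mu$ be any marginal law.

**(a)** We have
$$\mathcal C_d\subseteq\Theta_d(\mu)\subseteq\mathcal C_d^{[\kappa]}\cap\mathcal T_d^{[m]}.$$
If $\mu$ has at least $3d$ support points, then also $\mathcal C_d^{[m]}\subseteq\Theta_d(\mu)$.

**(b)** Let $d\ge5$, and let $\sigma$ be the least $s$ with $\Theta_d(\mu)\subseteq\mathcal C_d^{[s]}$. Then
$$\kappa-\tfrac4d(\kappa-m)\le\sigma\le\kappa.$$
If $\max p\le1-4/d$, then $\sigma=\kappa$.

**(c)** $\Theta_d(\mu)=\mathcal C_d$ if and only if either $\mu$ is atomless, or $d\le4$ and $\mu$ has infinite support. If $\mu$ has at least $3d$ support points, then $\Theta_d(\mu)=\mathcal C_d^{[m]}$ if and only if $d\le4$ or $\kappa=m$.

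**(d)** If $\gamma\le2/d$, then $\Theta_d(\mu)=\mathcal T_d^{[m]}$. Conversely, for $d\ge5$ this equality implies $\gamma\le2/W_d$, where
$$W_d=\max_{k\in\mathbb N,\ 2\le k\le(d-1)/2}\Big(d-2k+3-\frac{d-2}{k}\Big).$$
Here $W_d\ge d/2$ and $W_d=d-O(\sqrt d)$.

Statement (K3) is the case $\kappa=0$ of (a).

**Corollary.** The invariant correlation matrices of random vectors whose marginals have infinite support, identical or not, are exactly the tail-dependence matrices. The geometric law $p(j)=(1-q)q^j$, $j\ge0$, realizes all of $\mathcal T_d$ if $q\le1/(d-1)$. For $d\ge5$ it fails to do so if $q>1/(W_d-1)=(1+o(1))/d$.

The next theorem says how each facet of $\mathcal C_d$ moves. Write a facet inequality as $\ell(J-R)\le b$, where $\ell$ is a linear functional on the symmetric matrices with zero diagonal. Since $J\in\mathcal C_d$, we may scale so that $b\in\{0,1\}$. Let
$$h(\mu)=\sup\{\ell(J-R):R\in\Theta_d(\mu)\}.$$

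**Theorem B.**

1. If the inequality is valid on $\mathcal T_d$, then $h(\mu)\le b/(1-m)$, with equality when $\mu$ has at least $3d$ support points.
2. Otherwise $b=1$, and there is $\alpha\in(0,1]$, depending only on the facet, such that for every $\mu$
$$\frac1{1-\alpha\kappa}\le h(\mu)\le\frac1{1-\kappa}.$$

In particular, if $\mu$ has infinite support and an atom, a facet inequality of $\mathcal C_d$ holds on $\Theta_d(\mu)$ if and only if it holds on $\mathcal T_d$.

For every $\mu$, the set $\Theta_d(\mu)$ can be computed to any accuracy by linear programming. List the atoms as $a_1,a_2,\dots$ with masses $p_1\ge p_2\ge\cdots$. For $N\ge0$ not exceeding the number of atoms, put
$$t_N=1-\sum_{j\le N}p_j,\qquad\kappa_N=\sum_{j>N}p_j^2.$$
Let $\mu_N$ be the measure on $[N+1]$ with masses $p_1,\dots,p_N,t_N$. Let $\mathcal L_N$ be the set of matrices $J-D$ for which some random vector $Z\in[N+d]^d$ satisfies:

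* **(L1)** the vector $(\min(Z_i,N+1))_i$ has marginals $\mu_N$ and satisfies (1) with $\mu_N$ in place of $\mu$;
* **(L2)** $\mathbb P(Z_i\ne Z_j,\ Z_i>N,\ Z_j>N)=t_N^2D_{ij}$ for all $i\neq j$.

Here and below, $D$ is symmetric with zero diagonal. These finitely many linear conditions define a polytope, and $\mathcal L_0=\mathcal C_d$.

**Theorem C.** Put $\varepsilon_N=\kappa_N/(\kappa_N+(1-\kappa)t_N)$, with $\varepsilon_N=0$ if $t_N=0$. Then
$$\mathcal L_N\subseteq\Theta_d(\mu)\subseteq\mathcal L_N^{[\varepsilon_N]}.$$
If $\mu$ has exactly $N$ atoms, then $\Theta_d(\mu)=\mathcal L_N$. If it has infinitely many, then $\varepsilon_N\le p_{N+1}/(1-\kappa)$, and $\Theta_d(\mu)$ is the closure of $\bigcup_N\mathcal L_N$.

Finally, [KLW, Section 6] asks whether smaller classes of transforms lead to new models. The following strengthening of (K4) shows that many natural classes do not.

**Theorem D.** Let $X\sim\mu$ and $Y\sim\nu$. Let $\mathcal G$ be a convex set of admissible functions which, together with the constants, spans a dense subspace of $L^2(\mu+\nu)$. Suppose that $\operatorname{Corr}(g(X),g(Y))=r$ for all $g\in\mathcal G$. Then $(X,Y)$ has invariant correlation $r$, unless $r\ne0$ and $\mu,\nu$ are two-point laws with different supports.

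One may take $\mathcal G=\{x+\phi(x):\phi\in C_c^\infty,\ \|\phi\|_{C^k}<\epsilon\}$ for any $k\ge1$ and $0<\epsilon<1$. One may also take the strictly increasing concave Lipschitz functions, whose span contains all compactly supported continuous piecewise linear functions. So the classification in [KLW] and Theorems A–C hold when invariance is required only on such a class, with the stated exception.

## 2. Proof of Theorem A(a)

Let $\delta(S)_{ij}=|\mathbf 1_S(i)-\mathbf 1_S(j)|$. For a fractional partition $w$,
$$D^w_{ij}=\sum_{S\ni i,\ S\not\ni j}w_S,\qquad 2D^w=\sum_Sw_S\,\delta(S).\tag{2}$$
Condition (1) passes to mixtures and weak limits, and the laws with all marginals $\mu$ form a weakly compact set. Hence $\Theta_d(\mu)$ is convex and closed.

**Lemma 1.** Let $Q$ be a nonnegative measure on $\mathbb R^d$ whose one-dimensional marginals all equal one measure $\nu\le\mu$. Suppose that for all $i\ne j$ we have $Q_{ij}=D_{ij}\,\mu\otimes\mu$ on $\{x\ne y\}$. Then $J-D\in\Theta_d(\mu)$.

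*Proof.* The probability measure $P=Q+\Delta^d_{\mu-\nu}$ has marginals $\mu$. The measure $P_{ij}$ and the right side of (1) agree off the diagonal and have the same first marginal. Hence they are equal. ∎

**Upper bounds.** Let $X$ realize $R=J-D$. As in [KLW], let $\Pi$ be the random partition of $[d]$ according to equal values of the coordinates. By (1),
$$\mathbb E D^\Pi_{ij}=\mathbb P(X_i\ne X_j)=(1-\kappa)D_{ij}.\tag{3}$$
Thus $R\in\mathcal C_d^{[\kappa]}$.

If $t=\mu(A)>0$, then $w_S=\mathbb P(\{i:X_i\in A\}=S)/t$ is a fractional partition. By (1), $D^w=(1-t)D$. Letting $t$ tend to $m$ gives $R\in\mathcal T_d^{[m]}$, because $\mathcal T_d$ is closed.

**Lower bounds.** Let $P^\pi$ be the law obtained by giving the blocks of $\pi$ independent values with law $\mu$. It realizes $J-D^\pi$, so $\mathcal C_d\subseteq\Theta_d(\mu)$.

It remains to prove $\mathcal C_d^{[m]}\subseteq\Theta_d(\mu)$ when the support is finite and has at least $3d$ points. It suffices to realize $D_{ij}=1/(1-m)$ for all $i\ne j$. Repeating coordinates then realizes every vertex $J-D^\pi/(1-m)$.

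Split each atom $x$ into $\lfloor p(x)/m\rfloor$ equal atoms. This does not change $m$, and merging the atoms again preserves (1). So we may assume that $m\le p(x)<2m$ on the support. Put $q_x=p(x)/(2m)\in[\frac12,1)$.

Choose $d$ disjoint triples of atoms. On each triple, let indicators $\omega\in\{0,1\}^3$ have the law
$$\prod_xq_x^{\omega_x}(1-q_x)^{1-\omega_x}-(-1)^{\sum_x\omega_x}\prod_x(1-q_x).$$
This is a biased form of Bernstein's example of pairwise independence. It is nonnegative because $q_x\ge1-q_x$, and it vanishes at $\omega=0$. Summing over any one coordinate removes the second term, so the indicators are pairwise independent with means $q_x$.

Take the triples independently, and give the remaining atoms independent indicators with means $q_x$. The random set $U$ of atoms with indicator 1 satisfies $|U|\ge d$ and $\mathbb P(x,y\in U)=q_xq_y$ for $x\ne y$.

Let $\lambda_U$ be the uniform law on $d$-tuples of distinct elements of $U$, and put
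$$Q=\frac{4m^2}{1-m}\,\mathbb E\big[\,|U|(|U|-1)\,\lambda_U\big].$$
Then $Q_{ij}$ vanishes on the diagonal and gives mass $p(x)p(y)/(1-m)$ to each $(x,y)$ with $x\ne y$. Each one-dimensional marginal gives $x$ the mass $p(x)(1-p(x))/(1-m)\le p(x)$. Lemma 1 applies. ∎

## 3. Models with at most two distinct coordinate values

**Lemma 2.** Let $w$ be a fractional partition with total weight $W$, and let $c>0$. Let $\theta:\mathbb R^2\to[0,1]$ be measurable, with $\theta(x,y)+\theta(y,x)=1$ for $x\ne y$. Suppose that
$$c\Big[1-p(x)+(W-2)\int_{y\ne x}\theta(x,y)\,\mu(dy)\Big]\le1\quad\text{for $\mu$-a.e. }x.\tag{4}$$
Then $J-cD^w\in\Theta_d(\mu)$.

*Proof.* Let $z_S(x,y)\in\mathbb R^d$ equal $y$ on $S$ and $x$ off $S$. Let $Q_S$ be the image of $\theta(x,y)\mathbf 1_{x\ne y}\,\mu(dx)\mu(dy)$ under $z_S$, and put $Q=c\sum_Sw_SQ_S$.

By (2), off the diagonal $Q_{ij}$ has density $cD^w_{ij}(\theta(x,y)+\theta(y,x))=cD^w_{ij}$ with respect to $\mu\otimes\mu$.

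The sets containing $i$ have total weight 1, and the others have total weight $W-1$. So the $i$th marginal has $\mu$-density
$$c\int_{y\ne x}\big[\theta(y,x)+(W-1)\theta(x,y)\big]\mu(dy).$$
This is the left side of (4), and Lemma 1 applies. ∎

**Lemma 3.** If $\gamma\le2/W$, then $J-D^w/(1-m)\in\Theta_d(\mu)$.

*Proof.* We verify (4) with $c=1/(1-m)$. If $W\le2$, take $\theta=\frac12$.

Let $W>2$. Then $\gamma<1$, so $\mu$ is purely atomic. Give each unordered pair $\{x,y\}$ of distinct atoms the load $(W-2)p(x)p(y)$, and give each atom the capacity $p(x)(p(x)-m)$. Assign the fraction $\theta(x,y)$ of the load of $\{x,y\}$ to $x$. Condition (4) says exactly that no capacity is exceeded.

For finitely many atoms, the max-flow min-cut theorem shows that such an assignment exists provided that, for every set $A$ of atoms, the load of the pairs inside $A$ is at most the capacity of $A$. This condition reads
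$$\tfrac12(W-2)\,e(A)\le\sum_{x\in A}p(x)^2-m\mu(A)=\mu(A)(\mu(A)-m)-e(A),$$
and it follows from $\gamma\le2/W$.

For infinitely many atoms, solve the problem on the first $N$ atoms and pass to a pointwise convergent subsequence of the solutions. Each finite partial sum in a capacity constraint obeys the bound in the limit, so the full sum does too. ∎

## 4. A rigid example, and the rest of Theorem A

Fix $k\ge2$ with $n=2k+1\le d$, and identify $[d]$ with a disjoint union $\mathbb Z_n\sqcup L$. For $l\in\mathbb Z_n$, let $A_l=\{l+1,\dots,l+k\}$. Define a fractional partition $w$ as follows.

* The sets $S_0=A_0\cup L$ and $S_l=A_l$ for $l\ne0$ have weight $1/k$.
* The singletons $\{u\}$ for $u\in L$ have weight $1-1/k$.

Call these sets *members*. The total weight is
$$W=\frac nk+(d-n)\Big(1-\frac1k\Big)=d-2k+3-\frac{d-2}k.$$
This equals $d/2$ for $k=2$, and it is $d-O(\sqrt d)$ for $k=\lfloor\sqrt d\rfloor$. On the cycle $\mathbb Z_n$ we have $D^w_{ij}=\operatorname{dist}(i,j)/k$.

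A *cut* is an unordered partition $\{S,S^c\}$ into two nonempty sets. Distinct members define distinct cuts, so we may regard $w$ as a weighting of cuts. Part (i) below is $\ell_1$-rigidity in the sense of Deza and Laurent [DL]. For the cycle alone it is classical.

**Lemma 4.** Let $t\ge0$.

(i) If nonnegative weights $v$ on cuts satisfy $\sum v_S\delta(S)=2tD^w$, then $v=tw$.

(ii) If a random partition satisfies $\mathbb ED^\Pi=tD^w$, then $\Pi$ almost surely has at most two blocks, and $tW/2\le1$.

*Proof.* (i) The case $t=0$ is clear, so we may take $t=1$. On the cycle,
$$D^w_{i,i+k}=\sum_{j=i}^{i+k-1}D^w_{j,j+1}.$$
Every $\delta(S)$ satisfies the corresponding triangle inequality, so every cut with $v_S>0$ satisfies it with equality. Such a cut therefore separates at most one of any $k$ consecutive edges. It separates an even number of edges, and $4k>n$. So it separates either no edge, or two edges at spacings $k$ and $k+1$. We may thus name its sides so that $S\cap\mathbb Z_n$ is empty or is some $A_l$.

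Let $\lambda_l$ be the total weight of the cuts with $S\cap\mathbb Z_n=A_l$. The edge $\{i,i+1\}$ is separated only by $A_i$ and $A_{i-k}$, so $\lambda_i+\lambda_{i-k}=2/k$. Hence $\lambda_i=\lambda_{i-2k}=\lambda_{i+1}$, and every $\lambda_l$ equals $1/k$.

Fix $u\in L$. Let $\beta_l\in[0,1/k]$ be the part of $\lambda_l$ that comes from sets containing $u$. Then
$$2D^w_{u,i}-2D^w_{u,i+1}=(2\beta_i-1/k)-(2\beta_{i-k}-1/k)=2(\beta_i-\beta_{i-k}).$$
The weights $w$ satisfy the same equations with $\beta_l^w=\mathbf 1_{l=0}/k$. Since $\gcd(k,n)=1$, the difference $\beta-\beta^w$ is constant. The bounds $\beta_0\le1/k$ and $\beta_1\ge0$ force this constant to be zero. Hence the cuts of positive weight that split the cycle are exactly the $S_l$, each with weight $1/k$.

What remains is
$$\sum_{S\subseteq L}v_S\delta(S)=(1-1/k)\sum_{u\in L}\delta(\{u\}).$$
The entry $(u,0)$ gives $\sum_{S\ni u}v_S=1-1/k$, the sum being over $S\subseteq L$. The entry $(u,u')$ then shows that no such set of positive weight contains two points $u\ne u'$. Thus $v=w$.

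(ii) By (2), $\mathbb E\sum_{B\in\Pi}\delta(B)=2tD^w$. By (i), almost surely every block of a nontrivial $\Pi$ is a member or the complement of a member.

Members meet the cycle in $0$ or $k$ points, and their complements meet it in $n$ or $k+1$ points. Since $k\nmid n$, some block is the complement of a member $S$, and the other blocks partition $S$. If $S$ is a singleton, there are two blocks. If $S=S_l$, a block meeting $A_l$ has its trace on the cycle inside $A_l$, so it must be $S_l$ itself. Again there are two blocks.

Now (i) gives $\mathbb P(\Pi=\{S,S^c\})=tw_S/2$. Summing gives $tW/2\le1$. ∎

**Proof of Theorem A(d).** Every fractional partition has total weight at most $d$. So if $\gamma\le2/d$, Lemma 3 and part (a) give $\Theta_d(\mu)=\mathcal T_d^{[m]}$.

Conversely, let $X$ realize $J-cD^w$, where $w$ is the example above and $c=1/(1-m)$. By (3) and Lemma 4(ii), the coordinates of $X$ almost surely take at most two distinct values.

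Fix a Borel set $A$. Let $v_S$ be the probability that $\Pi=\{S,S^c\}$ and all coordinates lie in $A$. Then
$$\sum v_S\delta(S)_{ij}=\mathbb P(X_i\ne X_j,\ X_i\in A,\ X_j\in A)=c\,e(A)D^w_{ij}.$$
Lemma 4(i) gives $v=\frac c2e(A)w$. Since $D^w_{0,k}=1$, condition (1) yields
$$\tfrac c2\,W e(A)\le\mathbb P(X_0\in A,\ X_k\in A)=(1-c)\mu(A)+c\mu(A)^2=c\,\mu(A)(\mu(A)-m).$$
Thus $\gamma\le2/W$. Maximizing $W$ over $k$ finishes the proof. ∎

**Proof of Theorem A(b).** Part (a) gives $\sigma\le\kappa$. For the lower bound, use the example with $k=2$, so that $W=d/2$. Put $\tau=1$ if $\max p\le1-4/d$, and $\tau=1-4/d$ otherwise. In both cases
$$\theta(x,y)=\frac12\Big(1+\frac{\tau\,(p(x)-p(y))}{1-4/d}\Big)$$
takes values in $[0,1]$. Since $W-2=W(1-4/d)$, the bracket in (4) equals
$$\frac W2\big[1-p(x)+\tau(p(x)-\kappa)\big].$$
Almost everywhere this is at most $\frac W2(1-s)$, where $s=(1-\tau)m+\tau\kappa$. By Lemma 2,
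$$R=J-\frac{2}{W(1-s)}D^w\in\Theta_d(\mu).$$
As $R\in\mathcal C_d^{[\sigma]}$, some random partition satisfies $\mathbb ED^\Pi=\frac{2(1-\sigma)}{W(1-s)}D^w$. Lemma 4(ii) gives $(1-\sigma)/(1-s)\le1$. Thus $\sigma\ge s$, which proves both claims. ∎

**Proof of Theorem A(c).** Both "if" statements follow from (a) and the equality $\mathcal C_d=\mathcal T_d$ for $d\le4$.

If $d\ge5$ and $\kappa>m$, then (b) gives $\sigma>m$. So $\Theta_d(\mu)$ is not contained in $\mathcal C_d^{[m]}$, nor in its subset $\mathcal C_d$. If the support is finite, Lemma 3 applied to a two-block partition gives a matrix with an entry $-m/(1-m)<0$, which is not in $\mathcal C_d$. These two facts give both "only if" statements. ∎

**Proof of the Corollary.** Suppose that all marginals have infinite support. By (K2), coordinates with different marginals are uncorrelated. Group the coordinates by marginal. By Theorem A(a) with $m=0$, each diagonal block of the matrix comes from a fractional partition of its group. The union of these fractional partitions represents the whole matrix, which therefore lies in $\mathcal T_d$.

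For the geometric law,
$$e(A)=2\sum_{i<j,\ i,j\in A}p(i)p(j)\le\frac{2q}{1-q}\sum_{i\in A}p(i)^2,$$
with equality when $A$ is the whole support. Hence $\gamma=2q/(1+q)$, and Theorem A(d) gives the remaining claims. ∎

**Example.** For $d=5$ and $k=2$, the matrix $J-D^w$ is circulant with first row $(1,\frac12,0,0,\frac12)$. Lemma 3 and the proof of (d) show that a marginal with infinite support realizes it if and only if $\gamma\le4/5$. So a geometric marginal realizes it exactly when $q\le2/3$, and no marginal with a nonzero atomless part does.

## 5. Proof of Theorem B

Statement 1 and the upper bound in statement 2 follow from Theorem A(a). If $b=0$, then $\ell(\delta(S))\le0$ for every $S$, so the inequality is valid on $\mathcal T_d$ by (2).

It remains to prove the lower bound when $b=1$ and some fractional partition $w$ has $\ell(D^w)=1+\eta$ with $\eta>0$.

Let $\mathcal R$ be the set of partitions with $\ell(D^\pi)=1$. The polytope $\mathcal C_d$ is full-dimensional, as the partition into singletons and the partitions that join just one pair show. So the matrices $D^\pi$, $\pi\in\mathcal R$, affinely span the hyperplane $\{\ell=1\}$ and linearly span the whole space. Write
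$$D^w=\sum_{\pi\in\mathcal R}a_\pi D^\pi$$
with real coefficients. Applying $\ell$ gives $\sum a_\pi=1+\eta$. None of these choices depends on $\mu$.

For signed measures on $\mathbb R^d$, write $\equiv$ when all bivariate marginals agree.

**Step 1: a signed identity.** Let $\rho(dx)=p(x)\mu(dx)$, which has mass $\kappa$. For a fractional partition $v$ with total weight $V$, let $Q^v$ be the sum, with weights $v_S$, of the images of $\rho(dx)\mu(dy)$ under the maps $z_S$ of Lemma 2. Its bivariate marginals are
$$Q^v_{ij}=D^v_{ij}(\mu\otimes\rho+\rho\otimes\mu)+(1-D^v_{ij})\kappa\Delta_\mu+(V-1-D^v_{ij})\Delta_\rho .$$
In $Q^w-\sum a_\pi Q^\pi$, the terms linear in $D^v$ cancel. With $\beta=W-1-\sum a_\pi(|\pi|-1)$, we obtain
$$-\eta\kappa\,\Delta^d_\mu\equiv Q^w-\sum_{\pi\in\mathcal R}a_\pi Q^\pi-\beta\Delta^d_\rho.\tag{5}$$

**Step 2: bounded densities.** Fix $\pi\in\mathcal R$, with $k\ge2$ blocks. We claim that each of $Q^\pi$ and $\Delta^d_\rho$ is equivalent under $\equiv$ to a measure $fP^\pi$, with $|f|$ bounded in terms of $d$ only.

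Both measures live on vectors that are constant on the blocks. So we may regard them as measures on $\mathbb R^k$, where $P^\pi$ becomes $\mu^{\otimes k}$. Note that $\Delta_\rho$ has density $\mathbf 1_{x=y}$ with respect to $\mu\otimes\mu$. The bivariate marginals of the two measures therefore have the densities
$$p(x)+p(y)+(k-2)\mathbf 1_{x=y}\qquad\text{and}\qquad\mathbf 1_{x=y},$$
respectively. In either case call this density $f_2$. It is symmetric, with values in $[0,d]$.

Let $f_1(x)=\int f_2(x,y)\mu(dy)$ and $f_0=\int f_1\,d\mu$. Form the Hoeffding expansion
$$f=f_0+\sum_{a=1}^k\big(f_1(x_a)-f_0\big)+\sum_{a<a'}\big(f_2(x_a,x_{a'})-f_1(x_a)-f_1(x_{a'})+f_0\big).$$
Each bracket integrates to zero in each of its variables. Hence $f\mu^{\otimes k}$ has all bivariate densities equal to $f_2$. Also $|f|\le d+d^3$, which proves the claim.

**Step 3: removing diagonal mass.** Let $P$ and $\bar D$ be the averages of $P^\pi$ and $D^\pi$ over $\mathcal R$. Then $P$ realizes $J-\bar D$, and $\ell(\bar D)=1$.

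By (5), Step 2 and $Q^w\ge0$, there is a signed measure $M$ with
$$M\equiv-\eta\kappa\Delta^d_\mu,\qquad M\ge-CP,$$
where $C\ge\eta$ does not depend on $\mu$. Put $\alpha=\eta/C$. Then $(P+M/C)/(1-\alpha\kappa)$ is a probability measure with marginals $\mu$. It satisfies (1) with $D=\bar D/(1-\alpha\kappa)$. Hence $h(\mu)\ge1/(1-\alpha\kappa)$. ∎

## 6. Proof of Theorem C

If $t_N=0$, then $\mathcal L_N=\Theta_d(\mu)$ is a restatement of (K1). So let $t=t_N>0$, and put $E=\mathbb R\setminus\{a_1,\dots,a_N\}$.

**First inclusion.** Let $Z$ satisfy (L1) and (L2). Take independent variables $Y_{N+1},\dots,Y_{N+d}$ with law $\nu=\mu(\cdot\mid E)$, independent of $Z$. Put $X_i=a_{Z_i}$ if $Z_i\le N$, and $X_i=Y_{Z_i}$ otherwise.

By (L1), $X$ has marginals $\mu$ and satisfies (1) outside $E\times E$. By (L1) and (L2), $\mathbb P(Z_i=Z_j>N)=(1-D_{ij})t$. So on $E\times E$ the law of $(X_i,X_j)$ is
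$$(1-D_{ij})\,t\,\Delta_\nu+D_{ij}\,t^2\,\nu\otimes\nu,$$
as (1) requires.

**Second inclusion.** Let $X$ realize $J-D$. Define $Z$ by coding $a_j$ as $j$ for $j\le N$, and coding the distinct coordinate values in $E$ as $N+1,N+2,\dots$ in order of appearance. Define $Z'$ by coding all the distinct coordinate values as $N+1,N+2,\dots$ in order of appearance.

The event in (L2) has probability $(t^2-\kappa_N)D_{ij}$ for $Z$ and $(1-\kappa)D_{ij}$ for $Z'$. Put $\eta=\kappa_N/((1-\kappa)t)$, and let $\delta_z$ denote the point mass at $z$. The probability measure
$$\frac1{1+\eta}\Big(\operatorname{Law}(Z)+\eta t\operatorname{Law}(Z')+\eta\sum_{j\le N}p_j\,\delta_{(j,\dots,j)}\Big)$$
satisfies (L2) with $D/(1+\eta)$. It also satisfies (L1) with this matrix, because truncation at $N+1$ turns the two added terms into $\eta\Delta^d_{\mu_N}$. Since $1/(1+\eta)=1-\varepsilon_N$, the inclusion follows.

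If there are exactly $N$ atoms, then $\varepsilon_N=0$. Otherwise $\kappa_N\le p_{N+1}t$ gives the stated bound on $\varepsilon_N$. The last assertion follows because $p_{N+1}\to0$ and $\Theta_d(\mu)$ is closed. ∎

## 7. Proof of Theorem D

On $L^2(\mu+\nu)$ consider the continuous quadratic forms
$$B(g)=\operatorname{Cov}(g(X),g(Y)),\qquad V_1(g)=\operatorname{Var}g(X),\qquad V_2(g)=\operatorname{Var}g(Y).$$
They are unchanged when a constant is added to $g$.

For $g_1,\dots,g_n\in\mathcal G$, the homogeneous polynomial $t\mapsto(B^2-r^2V_1V_2)(\sum t_ig_i)$ vanishes on the simplex. It therefore vanishes on the positive orthant, and hence identically. By density,
$$B^2=r^2V_1V_2\quad\text{on }L^2(\mu+\nu).\tag{6}$$

If $r=0$, we are done. If $\mu$ and $\nu$ have the same two-point support, every admissible $g$ is affine on it with nonzero slope, and we are done again.

Otherwise, by symmetry, we may assume that $\nu$ has at least three support points. Then $V_2$ is positive definite on some plane. Fix an admissible $g$ and some $g_0\in\mathcal G$, and work in the finite-dimensional space spanned by that plane, $g$ and $g_0$.

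On this space $V_2$ is a nonnegative form of rank at least two. It is irreducible over $\mathbb R$, since a linear factor would make it vanish on a hyperplane. By (6) and unique factorization, $V_2$ divides $B$. So $B=\lambda V_2$ for a constant $\lambda$, and $\lambda\ne0$ because $B(g_0)\ne0$.

Now (6) gives $V_1=(\lambda/r)^2V_2$. Hence $B/\sqrt{V_1V_2}$ takes the same value at $g$ as at $g_0$, namely $r$. ∎
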